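\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\rN}{\mathbb{R}}
\newcommand{\cN}{\mathbb{C}}
\newcommand{\hC}{\widehat{\mathbb{C}}}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\mR}{\mathcal{R}}
\newcommand{\mT}{\mathcal{T}}
\newcommand{\ve}{{\bf e}}

\title[Appearance and Strength of Streak Artifacts]{When Do Streak Artifacts Appear in Limited Angle Tomography, and Exactly How Strong Are They?}
\author{Claude}
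\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Filtered back projection of limited angle X-ray data produces streak artifacts, for which only upper bounds are known in general. For an arbitrary compactly supported distribution, we prove that a streak appears if and only if the data are singular in a layer of logarithmic width at the end of the angular range. The Sobolev order along a streak is the restriction of a superharmonic function that is bounded below, and every such function occurs. When the generating singularities form a set of zero capacity, the order is constant and we compute it.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

In X-ray computed tomography (CT), an image $f$ is to be recovered from its integrals over lines. Let $\theta=\theta(\phi)=(\cos\phi,\sin\phi)$ and $\theta^\perp=(-\sin\phi,\cos\phi)$. For a smooth positive weight $\mu$, the data are
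$$\mR_\mu f(\phi,p)=\int_{\rN}\mu(p\,\theta+r\,\theta^\perp,\phi)\,f(p\,\theta+r\,\theta^\perp)\,dr .$$
Ordinary CT corresponds to $\mu\equiv1$, and other weights arise in emission tomography (see, e.g., \cite{Nat}).

\medskip

In the {\bf limited angle problem}, the data are measured only for $|\phi|\le\Phi$, where $0<\Phi<\frac\pi2$. One usually multiplies them by a smooth taper $\kappa(\phi)$, filters them, and back projects them with a smooth positive weight $\nu$. The result is
\begin{equation}\label{E:T}
\mT f(x)=\frac1{(2\pi)^2}\int_{-\Phi}^{\Phi}\int_\rN\int_\rN e^{i\lambda(x\cdot\theta-p)}\,|\lambda|^{m+1}\,\nu(x,\phi)\,\kappa(\phi)\,\mR_\mu f(\phi,p)\,dp\,d\lambda\,d\phi ,
\end{equation}
where $m\ge0$. The choices $m=0$ and $m=1$ give filtered back projection and Lambda reconstruction. For $\mu=\nu\equiv1$, this is the operator $\mT_m$ of \cite{Ng15}. Suppose that $\kappa$ vanishes to a finite order $k\ge0$ at $\pm\Phi$. Then $\mT f$ may have singularities that $f$ does not have. These {\bf streak artifacts} lie on lines $\ell$ with normal $\theta(\pm\Phi)$, and they are generated by singularities of $f$ conormal to $\ell$.

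\medskip

The possible location of the streaks was found by Katsevich \cite{Kat}, who also analyzed their strength for jump singularities, and by Frikel and Quinto \cite{FQ13,FQ16}. General singularities were treated by Nguyen. By \cite[Theorem 3.1]{Ng15}, the kernel of $\mT_m$ is, off the diagonal, a Fourier integral distribution of order $m-k-\frac12$. Two bounds follow. A streak is {\bf at least} $k-m$ orders smoother than its strongest generating singularity. It is {\bf at least} $k-m+\frac12$ orders smoother if it is generated by finitely many conormal singularities along curves of nonzero curvature. These bounds were extended to weighted transforms in \cite{Ng17} and to spherical means in \cite{BFN}. Borg, Frikel, J{\o}rgensen and Quinto \cite{BFJQ} studied arbitrary incomplete X-ray data. They show that certain artifacts caused by the shape of the data set must occur, but for the streaks generated by $f$ their conclusion is that these {\bf can} occur.

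The order of the kernel does not yield a converse. Off the diagonal, $\mT$ integrates $f$ along $\ell$, so different singularities of $f$ may cancel. To our knowledge, it has not been determined for general $f$ which of the possible streaks are present, or what their order is.

\medskip

In this article, we settle these questions for every $f\in\mE'(\rN^2)$ (Theorem~\ref{T:Main}).
\begin{itemize}
\item A streak either fills the whole line or is absent. It is present if and only if the data at frequency $\lambda$ fail to decay rapidly in a layer of angular width $\lambda^{-1}\log\lambda$ at the end of the range. No width of smaller or larger order gives a valid test.
\item Along a streak, the Sobolev order is the restriction of a superharmonic function that is bounded below on the complexified line, with the generating points removed. All such functions occur.
\item If the generating points form a set of zero logarithmic capacity, the order is constant and is given by a formula in terms of the data. The capacity condition is optimal.
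\end{itemize}
In particular, an elliptic conormal singularity along a curve with contact of order $q$ with $\ell$ generates a streak {\bf exactly} $k-m+\frac1q$ orders smoother than itself.

\medskip

Several ideas in the proof come from elsewhere. We work with the truncated data, as in \cite{FQ16}. The superharmonicity of a microlocal Sobolev order was discovered by Duistermaat and H\"ormander \cite[Section 7.2]{DH} for equations of Cauchy--Riemann type, and Lemma~\ref{L:exp}~a) is an adaptation of their argument. Our whole line alternative resembles Kashiwara's watermelon theorem for the analytic wave front set \cite[Theorem 9.6.6]{Ho}. Logarithmic neighborhoods in frequency are familiar from the theory of convolution equations \cite[Section 16.3]{Ho}. The construction of prescribed orders uses the approximation method of Demailly \cite{De}.

\medskip

Section~\ref{S:MA} collects the tools that we need. The main result, Theorem~\ref{T:Main}, is stated and interpreted in Section~\ref{S:Main}. We analyze a model problem in Section~\ref{S:Model} and complete the proofs in Section~\ref{S:Proof}.

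\section{Basic notions in microlocal analysis and potential theory}\label{S:MA}

We write $\hat v(\eta)=\int e^{-iy\cdot\eta}v(y)\,dy$. The parameter $h>0$ tends to zero, and $O(h^\infty)$ means $O(h^N)$ for every $N$. Unlabeled norms are $L^2$ norms.

\subsection{Wave front set and Sobolev order}
For a distribution $u$ and a nonzero covector $\rho$, the {\bf Sobolev order} of $u$ at $\rho$ is
$$s_u(\rho)=\sup\{s:\ u\in H^s\mbox{ microlocally at }\rho\}.$$
This function is lower semicontinuous and equals $+\infty$ outside the wave front set $WF(u)$. A {\bf smaller} order means a {\bf stronger} singularity.

\begin{defi}
A {\bf window} at $(y_0,\eta_0)\in T^*\rN^d\setminus0$ is a family of operators $A_h=\psi(hD)\chi$, where $\chi\in C_0^\infty(\rN^d)$ equals $1$ near $y_0$ and $\psi\in C_0^\infty(\rN^d\setminus0)$ equals $1$ near $\eta_0$. For another window $A'_h=\psi'(hD)\chi'$, we write $A'\prec A$ if $\chi=1$ near $\supp\chi'$ and $\psi=1$ near $\supp\psi'$.
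\end{defi}

If $A'\prec A$, then $A_h'-A_h'A_h=\psi'(hD)\chi'(1-\psi(hD))\chi$. The supports of $\psi'$ and $1-\psi$ are disjoint, so
\begin{equation}\label{E:shrink}
A'_h-A'_hA_h=O(h^\infty):H^{-M}(\rN^d)\to L^2(\rN^d)\quad\mbox{for every }M.
\end{equation}
Since $A_h'$ is uniformly bounded on $L^2$, a bound $O(h^s)$ for one window passes to all sufficiently small windows. We use the standard description
\begin{equation}\label{E:window}
\begin{gathered}
\rho\notin WF(u)\iff\|A_hu\|=O(h^\infty)\mbox{ for some window at }\rho,\\
s_u(\rho)=\sup\{s:\|A_hu\|=O(h^s)\mbox{ for some window at }\rho\}.
\end{gathered}
\end{equation}
It follows by integrating $h^{-2s-1}\|A_hu\|^2$ in $h$ and applying Plancherel's formula.

\subsection{Fourier integral operators}
Let $Y=(-\frac\pi2,\frac\pi2)\times\rN$, with coordinates $(\phi,p)$ and dual variables $(\alpha,\lambda)$. The map
$$\mC(\phi,p;\alpha,\lambda)=\Big(p\,\theta-\frac\alpha\lambda\,\theta^\perp,\ \lambda\,\theta\Big)$$
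is a homogeneous canonical diffeomorphism from $\{\lambda\ne0\}\subset T^*Y$ onto $\{\xi_1\neq0\}\subset T^*\rN^2$. Let $\mB:\mE'(Y)\to\mathcal D'(\rN^2)$ be the operator with kernel
$$\frac1{(2\pi)^2}\int_\rN e^{i\lambda(x\cdot\theta-p)}|\lambda|^{m+1}\nu(x,\phi)\,d\lambda .$$
Then $\mT f=\mB\big(\kappa\,1_{[-\Phi,\Phi]}\mR_\mu f\big)$. Up to smoothing operators, $\mB$ and $\mR_\mu$ are elliptic Fourier integral operators of orders $m+\frac12$ and $-\frac12$, associated with the graphs of $\mC$ and $\mC^{-1}$. Sobolev continuity and microlocal parametrices therefore give the following (see \cite[Section 25.3]{Ho} and \cite{Qu}).

\begin{theorem}\label{T:FIO}
Let $f\in\mE'(\rN^2)$ and $v\in\mE'(Y)$.
\begin{itemize}
\item[a)] $WF(\mR_\mu f)=\mC^{-1}(WF(f)\cap\{\xi_1\ne0\})$, and $s_{\mR_\mu f}=s_f\circ\mC+\frac12$ on $\{\lambda\ne0\}$.
\item[b)] $WF(\mB v)=\mC(WF(v)\cap\{\lambda\ne0\})$, and $s_{\mB v}\circ\mC=s_v-m-\frac12$ on $\{\lambda\ne0\}$.
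\item[c)] If $WF(v)\subset\{\lambda\ne0\}$, then $v-\mR_\mu f_0\in C^\infty(Y)$ for some $f_0\in\mE'(\rN^2)$.
\end{itemize}
\end{theorem}

\subsection{Superharmonic functions}
Let $\hC$ be the Riemann sphere and $\cN_-=\{\im z<0\}$. We count the constant $+\infty$ as superharmonic. A compact set is {\bf polar} if its logarithmic capacity is zero; for instance, all countable compact sets are polar. The following facts about a superharmonic function $S$ on a domain in $\hC$ can be found in \cite[Chapters 2--4]{Ra}.
\begin{itemize}
\item[P.1)] If $S$ attains its minimum, it is constant. If $S=+\infty$ on a disc, then $S\equiv+\infty$. Increasing limits of superharmonic functions are superharmonic.
\item[P.2)] At each point $z_0$ of the domain, $S(z_0)=\liminf S(z)$ as $z\to z_0$ along any segment ending at $z_0$. For $z_0=\infty$, the same holds along rays from the origin.
\item[P.3)] If the domain contains $\infty$ and $S\not\equiv+\infty$, then the mean of $S$ over $\{|z|=r\}$ is a finite concave function of $\log r$ for large $r$. It is therefore at most $C\log r$.
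\item[P.4)] Let $K\subset\rN$ be compact. If $K$ is polar, every superharmonic function on $\hC\setminus K$ that is bounded below is constant. If $K$ is not polar, the Green function of $\hC\setminus K$ with pole at $\infty$ is positive and superharmonic, is finite on $\cN\setminus K$, and tends to $+\infty$ at $\infty$.
\end{itemize}

Let $F_h$ be holomorphic functions on a domain $\Omega\subset\hC$ with values in a Hilbert space, and assume that $\|F_h\|=O(h^{-M})$ locally uniformly. We define the {\bf exponent} of this family by
$$S_F(z)=\sup\{s:\|F_h\|=O(h^s)\mbox{ uniformly in a neighborhood of }z\}\ge-M.$$
If $S_F>s$ on a compact set, then $\|F_h\|=O(h^s)$ uniformly on that set.

\begin{lemma}\label{L:exp}
\begin{itemize}
\item[a)] $S_F$ is superharmonic. In particular, if $F_h=O(h^\infty)$ on a disc, then $F_h=O(h^\infty)$ on every compact subset of $\Omega$.
\item[b)] Let $\Omega\subset\cN_-$ be a half disc with diameter $I\subset\rN$. Assume that $F_h$ is continuous and uniformly $O(h^{-M})$ on $\overline\Omega$, and that $\|F_h\|_{L^2(I)}=O(h^s)$. Then
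$$S_F(z)\ge\omega(z)\,s-(1-\omega(z))\,M,\qquad z\in\Omega,$$
where $\omega(z)$ is the harmonic measure of $I$ at $z$.
\end{itemize}
\end{lemma}

\begin{proof}
By its definition, $S_F$ is lower semicontinuous. Let $v$ be continuous on a closed disc $D\subset\Omega$, harmonic inside, and less than $S_F$ on $\partial D$. By compactness, $\|F_h(z)\|\le Ch^{v(z)}$ on $\partial D$. The function $\log\|F_h\|-v\log h$ is subharmonic, so the same bound holds in $D$. Hence $S_F\ge v$ inside $D$. This proves that $S_F$ is superharmonic, and the rest of a) follows from (P.1).

For b), let $\omega_z$ be the harmonic measure on $\partial\Omega$. Then $\log\|F_h(z)\|\le\int\log\|F_h\|\,d\omega_z$. On $I$, the density of $\omega_z$ is bounded, locally uniformly in $z$, by comparison with the half plane. Jensen's inequality thus bounds the integral over $I$ by $\omega(z)\log(Ch^s)$. The remaining part is at most $(1-\omega(z))\log(Ch^{-M})$.
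\end{proof}

We will also use two existence theorems in one complex variable.

\begin{theorem}\label{T:L2}
Let $\varphi$ be subharmonic on a domain $\Omega\subset\cN$. Integrals are with respect to area.
\begin{itemize}
\item[a)] {\rm (Ohsawa--Takegoshi \cite{OT})} If $\Omega$ is bounded and $\varphi(z_0)>-\infty$, there is a holomorphic $Q$ with $Q(z_0)=e^{\varphi(z_0)/2}$ and $\int_\Omega|Q|^2e^{-\varphi}\le C$. The constant $C$ depends only on $\Omega$.
\item[b)] {\rm (H\"ormander \cite[Theorem 4.4.2]{HoSCV})} If $\int_\Omega|V|^2e^{-\varphi}<\infty$, then $\partial_{\bar z}U=V$ has a solution with $\int_\Omega|U|^2e^{-\varphi}(1+|z|^2)^{-2}\le C\int_\Omega|V|^2e^{-\varphi}$. The constant $C$ is absolute.
\end{itemize}
\end{theorem}

\section{Statement of the main result, its interpretation, and plan of the proof}\label{S:Main}

It suffices to consider the end $\phi=\Phi$ of the range, since a reflection exchanges the two ends. We assume that $\kappa$ vanishes to order exactly $k\ge0$ at $\Phi$. Let $\ve=\theta(\Phi)$, and fix $p_0\in\rN$ and $\eta_0\in\{1,-1\}$. We study $\mT f$ on the line $\ell=\{x:x\cdot\ve=p_0\}$ in the direction $\xi_0=\eta_0\ve$. The line is parametrized by
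$$x_\tau=p_0\,\ve+\eta_0\,\tau\,\ve^\perp,\qquad\tau\in\rN.$$
For $f\in\mE'(\rN^2)$, the {\bf generating set} and the order of the strongest generating singularity are
$$K=\{\tau:(x_\tau,\xi_0)\in WF(f)\},\qquad s_*=\min_{\tau\in K}s_f(x_\tau,\xi_0).$$
The set $K$ is compact, and $s_*=+\infty$ if it is empty. We abbreviate $s_{\mT f}(x_\tau,\xi_0)$ to $s_{\mT f}(\tau)$.

\medskip

Let $g(t,p)=\mR_\mu f(\Phi-t,p)$, so that the measured data lie on the side $t\ge0$. For a window $A$ at $(p_0,\eta_0)$ and $c>0$, define
\begin{equation}\label{E:N}
\begin{gathered}
N_h(c)=\sup_{0\le t\le c\,h|\log h|}\|A_h\,g(t,\cdot)\|,\\
\sigma(c)=\sup\{s:N_h(c)=O(h^s)\mbox{ for some window}\}.
\end{gathered}
\end{equation}
Thus $\sigma(c)$ is the Sobolev order of the projections in a {\bf logarithmic layer} at the end of the range. It is nonincreasing in $c$, and we put
$$\sigma_0=\lim_{c\to0}\sigma(c),\qquad\sigma_\infty=\lim_{c\to\infty}\sigma(c).$$
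These quantities involve only measured data. They do not depend on $m$, $\kappa$ or $\nu$.

\begin{theorem}\label{T:Main}
Let $f\in\mE'(\rN^2)$.
\begin{itemize}
\item[a)] Exactly one of the following holds:
\begin{itemize}
\item[(I)] $(x_\tau,\xi_0)\in WF(\mT f)$ for every $\tau\in\rN$;
\item[(II)] $(x_\tau,\xi_0)\notin WF(\mT f)$ for every $\tau\in\rN\setminus K$.
\end{itemize}
Case {\rm(II)} holds if and only if $N_h(1)=O(h^\infty)$ for some window.

\item[b)] There is a superharmonic function $S\ge s_*$ on $\hC\setminus K$ with $S(\infty)=\sigma_0$ such that
$$s_{\mT f}(\tau)=S(\tau)+k-m,\qquad\tau\in\rN\setminus K.$$
Moreover, on $\rN\setminus K$,
\begin{gather}
s_{\mT f}(\tau)\ge\sigma_\infty+k-m\ge s_*+k-m,\label{E:bound}\\
\liminf_{\tau\to\pm\infty}s_{\mT f}(\tau)=\sigma_0+k-m.\notag
\end{gather}

\item[c)] If $K$ is polar, then $\sigma_0=\sigma_\infty$ and
$$s_{\mT f}(\tau)=\sigma(1)+k-m\qquad\mbox{for all }\tau\in\rN\setminus K.$$

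\item[d)] Conversely, let $K_0\subset\rN$ be compact and nonempty, and let $S_0$ be superharmonic and bounded below on $\hC\setminus K_0$. Then there is $f\in\mE'(\rN^2)$ with $K\subset K_0$ and $s_{\mT f}=S_0+k-m$ on $\rN\setminus K_0$.
\end{itemize}
\end{theorem}

\subsection{\bf Appearance of artifacts.}
By Theorem~\ref{T:FIO}, artifacts can occur only in the directions $\pm\theta(\pm\Phi)$. Part a) therefore determines the set $WF(\mT f)\setminus WF(f)$ completely. This set is the same for all $m$, all $\nu$, and all tapers vanishing to finite order. Such a taper weakens a streak but never removes it.

Since $N_h(1)\ge\|A_hg(0,\cdot)\|$, every singularity of the last projection $\mR_\mu f(\Phi,\cdot)$ produces a streak along an entire line. The next result shows that this is not the only source of streaks, and that the width of the layer cannot be changed. For a positive function $W(h)$, let
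$$N_h[W]=\sup_{0\le t\le\min(hW(h),\Phi)}\|A_hg(t,\cdot)\|.$$

\begin{prop}\label{P:width}
\begin{itemize}
\item[a)] If $W(h)/|\log h|\to0$, there is $f\in\mE'(\rN^2)$ in case {\rm(I)} with $N_h[W]=O(h^\infty)$ for some window. All the angular derivatives $\partial_\phi^l\mR_\mu f(\Phi,\cdot)$, $l\ge0$, of this $f$ are smooth.
\item[b)] If $W(h)/|\log h|\to\infty$, there is $f\in\mE'(\rN^2)$ in case {\rm(II)} for which $K\ne\emptyset$ and no window gives $N_h[W]=O(h^\infty)$.
\end{itemize}
\end{prop}

In particular, a singularity of $f$ conormal to $\ell$ need not generate any streak.

\subsection{\bf Strength of artifacts.}
The inequality between the outer terms of (\ref{E:bound}) is the general bound of \cite{Ng15,Ng17}. By b) and the minimum principle, it is an equality at one point of $\rN\setminus K$ if and only if it is an equality at all of them, and this happens if and only if $\sigma_0=s_*$. For example, let $\mu\equiv1$ and let $f$ be the characteristic function of a convex polygon with a side on $\ell$. Then $s_*\ge\frac12$, while $\sigma_0\le\frac12$ because the last projection jumps at $p_0$. So the bound is attained.

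If $K_0$ is not polar, we may take $S_0$ in d) to be its Green function. The order of the resulting streak is finite on $\rN\setminus K_0$ and tends to $+\infty$ along the line. Hence {\bf all streaks generated within $K_0$ have constant order on $\rN\setminus K_0$ if and only if $K_0$ is polar}.

\medskip

Let us now turn to conormal singularities. We use the coordinates $x=(p_0+x_1)\ve+x_2\ve^\perp$, in which $x_\tau$ is the point $(0,\eta_0\tau)$. We say that $f$ has an {\bf elliptic conormal singularity of order $r$ and contact $q$} at $\tau$ if $f$ agrees, microlocally near $(x_\tau,\xi_0)$, with a distribution
\begin{equation}\label{E:con}
\int_\rN e^{i\lambda(x_1-\gamma(x_2))}a(x,\lambda)\,d\lambda .
\end{equation}
Here $\gamma$ is real and smooth and vanishes to order exactly $q\ge2$ at $\eta_0\tau$. The amplitude $a$ is a symbol of order $r$ with $|a(x_\tau,\lambda)|\ge c|\lambda|^r$ as $\eta_0\lambda\to+\infty$. The Sobolev order of such a singularity is $-r-\frac12$.

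\begin{coro}\label{C:con}
Assume that $K=\{\tau_1,\dots,\tau_J\}$, $J\ge1$, and that $f$ has an elliptic conormal singularity of order $r_j$ and contact $q_j$ at each $\tau_j$. Then case {\rm(I)} holds, and
$$s_{\mT f}(\tau)=\min_j\Big(-r_j-\frac12+\frac1{q_j}\Big)+k-m,\qquad\tau\notin K.$$
\end{coro}

Nonzero curvature means $q_j=2$. In that case the gain of half an order in \cite{Ng15,Ng17} is exact, and distinct points of tangency never cancel. At a flatter point, the gain drops to $1/q_j$. For jump singularities, compare \cite{Kat}.

\begin{rem}
Theorem~\ref{T:Main} does not give the order of $\mT f$ at the generating points themselves. Also, $s_{\mT f}$ is a critical exponent, and we do not decide membership in the borderline Sobolev space.
\end{rem}

\subsection{Main ideas and plan of the proof}
Near $t=0$, the truncated data have the form $t_+^kg$ up to a smooth factor. We localize to the frequency $1/h$ in $p$ and rescale $t=hT$. The Fourier transform in $T$ then becomes a Laplace transform, and it continues holomorphically to the complement of a small neighborhood of $K$. Its exponent is the function $S$. On the real axis, $S$ is the order of the streak. In the lower half plane, $S$ is controlled by the data for $T\le c|\log h|$, because $e^{-izT}$ has the size of a power of $h$ when $T=c|\log h|$. Potential theory connects the two regions.

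In Section~\ref{S:Model}, we carry out this argument in any dimension and construct the examples. In Section~\ref{S:Proof}, we transfer the results to $\mT$.

\section{Model truncated distributions}\label{S:Model}

Let $(t,y)\in\rN\times\rN^d$ have dual variables $(\tau,\eta)$. Let $g\in\mE'(\rN^{1+d})$ satisfy $WF(g)\subset\{\eta\ne0\}$. Then $|\tau|<R|\eta|$ on $WF(g)$ for some $R$, and $\hat g$ decreases rapidly where $|\tau|\ge R|\eta|$. Consequently, $t\mapsto g(t,\cdot)$ is bounded and continuous with values in some Sobolev space on $\rN^d$. We consider
$$u=t_+^k\,g,$$
where $t_+^0$ is the Heaviside function. Fix $y_0\in\rN^d$ and a unit vector $\eta_0$, and put
$$\rho_\tau=(0,y_0;\tau,\eta_0),\qquad K=\{\tau:\rho_\tau\in WF(g)\},\qquad s_*=\min_{\tau\in K}s_g(\rho_\tau)-\tfrac12 .$$
We define $N_h(c)$, $\sigma(c)$, $\sigma_0$ and $\sigma_\infty$ as in Section~\ref{S:Main}, with windows at $(y_0,\eta_0)$.

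\begin{prop}\label{P:model}
\begin{itemize}
\item[a)] The following are equivalent:
\begin{itemize}
\item[i)] $\rho_\tau\notin WF(u)$ for some $\tau\in\rN$;
\item[ii)] $\rho_\tau\notin WF(u)$ for all $\tau\in\rN\setminus K$;
\item[iii)] for some window, $N_h(c)=O(h^\infty)$ for some $c>0$;
\item[iv)] for some window, $N_h(c)=O(h^\infty)$ for all $c>0$.
\end{itemize}
\item[b)] There is a superharmonic function $S$ on $\hC\setminus K$ such that
$$s_u(\rho_\tau)=S(\tau)+k+\tfrac12,\qquad\tau\in\rN\setminus K.$$
It satisfies $S(\infty)=\sigma_0$ and $s_*\le\inf S\le\sigma_\infty$. Moreover, $S\ge\sigma_\infty$ on $\rN\setminus K$.
\item[c)] If $K$ is polar, then $S\equiv\sigma_0=\sigma_\infty$.
\end{itemize}
\end{prop}

\begin{proof}
We first construct $S$ and derive two estimates.

\medskip
\noindent{\bf Step 1: the holomorphic continuation.}
For $j\ge1$, let $K_j=\{a\in\rN:\dist(a,K)\le1/j\}$ and $\Omega_j=\hC\setminus K_j$. The set $\Omega_j$ is connected. Let $\zeta_j\in C_0^\infty(\rN)$ be supported in $K_j$ and equal to $1$ near $K$.

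Choose windows $A^j_h=\psi_j(hD_y)\chi_j$ with $A^{j+1}\prec A^j$, and cutoffs $\beta_j\in C_0^\infty(\rN)$ equal to $1$ near $0$. We require that the supports of $\beta_j,\chi_j,\psi_j$ shrink to $0,y_0,\eta_0$, and that
\begin{equation}\label{E:sep}
WF(g)\cap\big(\supp\beta_j\times\supp\chi_j\times\supp(1-\zeta_j)\times\supp\psi_j\big)=\emptyset .
\end{equation}
This is possible because $WF(g)$ is closed and contained in $\{|\tau|<R|\eta|\}$.

We fix $j$ and omit it from the notation when convenient. Define the $L^2(\rN^d)$-valued functions
$$G_h(T)=\beta(hT)\,A_hg(hT,\cdot),\qquad \mL_h(z)=\int_0^\infty T^ke^{-izT}G_h(T)\,dT,$$
and let $\hat G_h(a)$ be the Fourier transform of $G_h$ in $T$. The support of $G_h$ lies in $\{|T|\le C/h\}$. So there is $M$, depending only on $g$ and $k$, such that $G_h(T)$, $\hat G_h(a)$ and $\mL_h(z)$ are $O(h^{-M})$, uniformly for $T,a\in\rN$ and $\im z\le0$.

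The Fourier transform in $y$ of $\partial_a^l\hat G_h(a)$ is
$$h^{-1-l}\,\psi(h\eta)\,\big((-it)^l\beta\chi g\big)^{\wedge}(a/h,\eta).$$
Let $\Gamma$ be the closure of the cone generated by $\supp(1-\zeta)\times\supp\psi$. Taking the closure adds only covectors with $\eta=0$. By (\ref{E:sep}), no direction in $\Gamma$ occurs in $WF(t^l\beta\chi g)$, so the Fourier transform of $t^l\beta\chi g$ decreases rapidly in $\Gamma$ \cite[Proposition 8.1.3]{Ho}. Hence $\|\partial^l_a\hat G_h(a)\|\le C_{l,N}h^N(1+|a|)^{-N}$ on $\supp(1-\zeta)$. It follows that $\widetilde G_h=\zeta(D_T)G_h$ satisfies
\begin{equation}\label{E:error}
\|G_h(T)-\widetilde G_h(T)\|\le C_Nh^N(1+|T|)^{-N},\qquad T\in\rN,
\end{equation}
for all $N$. Note that $\widetilde G_h$ is entire in $T$. We now define
\begin{equation}\label{E:F}
F_h(z)=\frac{k!}{2\pi}\int_\rN\frac{\zeta(a)\,\hat G_h(a)}{[i(z-a)]^{k+1}}\,da .
\end{equation}
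This function is holomorphic on $\Omega_j$ and locally uniformly $O(h^{-M})$. For $z\in\cN_-$, Fubini's theorem gives $F_h(z)=\int_0^\infty T^ke^{-izT}\widetilde G_h(T)\,dT$. By (\ref{E:error}) and continuity,
\begin{equation}\label{E:FL}
F_h=\mL_h+O(h^\infty)\quad\mbox{uniformly on }\{\im z\le0\}\setminus K_j .
\end{equation}
Finally, Plancherel's formula in $t$ gives, for $\varphi\in C_0^\infty(\rN)$,
\begin{equation}\label{E:Planch}
\big\|\varphi(hD_t)\psi(hD_y)(\beta\chi u)\big\|=(2\pi)^{-1/2}\,h^{k+\frac12}\,\|\varphi\,\mL_h\|_{L^2(\rN)} .
\end{equation}
When $\varphi=1$ near $\tau$, the operator on the left is a window at $\rho_\tau$. It can be made arbitrarily small by increasing $j$ and shrinking $\supp\varphi$.

\medskip
\noindent{\bf Step 2: the function $S$.}
Let $S_j$ be the exponent of $F_h=F_h^j$. It is superharmonic on $\Omega_j$ by Lemma~\ref{L:exp}~a).

Both $\beta_j$ and $\beta_{j+1}$ equal $1$ on some interval $[0,\delta]$. By (\ref{E:shrink}), $G^{j+1}_h-A_h^{j+1}G_h^j$ is $O(h^\infty)$ for $0\le T\le\delta/h$. The values $T>\delta/h$ contribute $O(h^\infty)$ to the Laplace transforms, locally uniformly in $\cN_-$. By (\ref{E:FL}), $F^{j+1}_h-A^{j+1}_hF_h^j$ is therefore $O(h^\infty)$ on a disc, and hence on all compact subsets of $\Omega_j$. Thus $S_{j+1}\ge S_j$ on $\Omega_j$. By (P.1),
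$$S=\lim_{j\to\infty}S_j$$
is superharmonic on $\hC\setminus K$, and $S\ge-M$.

\medskip
\noindent{\bf Step 3: two estimates.}
Suppose that $N_h(c)=O(h^s)$ for the window $A^j$. Splitting the integral $\mL_h$ at $T=c|\log h|$, we obtain
$$\|\mL_h(z)\|\le C\big(h^s+h^{c|\im z|-M}|\log h|^k\big),$$
locally uniformly in $\cN_-$. Therefore,
\begin{equation}\label{E:A}
S_j(z)\ge\min\big(s,\ c\,|\im z|-M\big),\qquad z\in\cN_- .
\end{equation}

In the other direction, let $\gamma$ be a positively oriented circle or rectangle that surrounds $K_j$ and lies in $\{|\im z|\le\delta\}$. Suppose that $S_j>s$ on $\gamma$. By (\ref{E:F}) and the residue theorem,
$$T^k\,\widetilde G_h(T)=\frac1{2\pi}\oint_\gamma F_h(z)\,e^{izT}\,dz,\qquad T\in\cN .$$
Hence $\|\widetilde G_h(T)\|\le Ch^se^{\delta T}$ for real $T\ge1$. Also $\|\widetilde G_h(T)\|\le Ch^s$ on the circle $|T|=1$, and so inside it by the maximum principle. In view of (\ref{E:error}), the window $A^j$ satisfies
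\begin{equation}\label{E:B}
N_h(c)=O(h^{s-c\delta})\qquad\mbox{for every }c>0 .
\end{equation}

\medskip
\noindent{\bf Proof of a).}
We show that each condition is equivalent to
\begin{itemize}
\item[v)] $S_j\equiv+\infty$ for all large $j$.
\end{itemize}
Condition v) implies ii) by (\ref{E:FL}), (\ref{E:Planch}) and (\ref{E:window}). It implies iv) by (\ref{E:B}). Clearly, ii) implies i), and iv) implies iii).

Assume i), where $\tau$ may belong to $K$. For large $j$, (\ref{E:Planch}) gives $\|\mL_h\|_{L^2(I)}=O(h^\infty)$ on an interval $I$ around $\tau$. We apply Lemma~\ref{L:exp}~b) to $\mL_h$ with every $s$. By (\ref{E:FL}), $S_j=+\infty$ on a half disc, and v) follows from (P.1).

Assume iii). For large $j$, the estimate (\ref{E:A}) holds with every $s$, so $S_j(z)\ge c|\im z|-M$ in $\cN_-$. Since $S_j\ge-M$ everywhere, its mean over $\{|z|=r\}$ is at least $cr/\pi-M$. By (P.3), $S_j\equiv+\infty$.

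\medskip
\noindent{\bf Proof of b).}
Let $\tau\in\rN\setminus K$. If $s<S(\tau)$, then for some $j$ we have $F_h=O(h^s)$ near $\tau$. Hence $s_u(\rho_\tau)\ge s+k+\frac12$ by (\ref{E:FL}) and (\ref{E:Planch}).

Conversely, let $s_u(\rho_\tau)>s+k+\frac12$. For large $j$, we then have $\tau\in\Omega_j$ and $\|\mL_h\|_{L^2(I)}=O(h^s)$ on an interval $I$ centered at $\tau$. Lemma~\ref{L:exp}~b) gives
$$S_j(z)\ge\omega(z)s-(1-\omega(z))M$$
in the half disc below $I$. As $z\to\tau$ vertically, $\omega(z)\to1$, so $S_j(\tau)\ge s$ by (P.2). This proves the formula for $s_u(\rho_\tau)$.

Next, (\ref{E:A}) implies $S(z)\ge\min(\sigma(c),c|\im z|-M)$ on $\cN_-$ for every $c>0$. Letting $z\to\infty$ along the negative imaginary axis and using (P.2), we get $S(\infty)\ge\sigma(c)$. Hence $S(\infty)\ge\sigma_0$. Letting $c\to\infty$ instead, we get $S\ge\sigma_\infty$ on $\cN_-$. By (P.2), the same holds on $\rN\setminus K$.

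If $s<S(\infty)$, then for some $j$ we have $S_j>s$ on a large circle $\{|z|=\delta\}$. By (\ref{E:B}), $\sigma(c)\ge s-c\delta$, and so $\sigma_0\ge s$. Thus $S(\infty)=\sigma_0$.

If $s<\inf S$ and $\delta>0$, let $\gamma$ be a rectangle around $K$ in $\{|\im z|\le\delta\}$. The open sets $\{S_j>s\}$ increase and cover $\gamma$, so one of them contains $\gamma$. Again $\sigma(c)\ge s-c\delta$. Letting $\delta\to0$ and then $c\to\infty$, we obtain $\sigma_\infty\ge\inf S$.

Finally, let $s<s_*$. The closed set $\{s_g\le s+\frac12\}$ contains no $\rho_\tau$. For large $j$, it is therefore disjoint from $\supp\beta_j\times\supp\chi_j\times K_j\times\supp\psi_j$. Hence
$$(2\pi)^{-1/2}h^{\frac12}\,\|\zeta\,\hat G_h\|_{L^2(\rN)}=\|\zeta(hD_t)\psi(hD_y)(\beta\chi g)\|=O(h^{s+\frac12}).$$
By (\ref{E:F}), $S_j\ge s$ on $\Omega_j$. Thus $S\ge s_*$.

\medskip
\noindent{\bf Proof of c).}
Since $S\ge-M$, it is constant by (P.4). Then b) gives
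$$\sigma_0=S(\infty)=\inf S\le\sigma_\infty\le\sigma_0.\qedhere$$
\end{proof}

\begin{rem}
Proposition~\ref{P:model} makes no reference to the X-ray transform. In local coordinates, it applies to data of any dimension that are cut off along a smooth hypersurface, at any point where the wave front set of the data contains no conormal of that hypersurface. For example, it describes the truncated data at such points of the smooth boundaries considered in \cite{BFJQ}.
\end{rem}

\medskip

All our examples come from one lacunary series. Let $K_0\subset\rN$ be compact and nonempty, and let $\lambda_n=e^n$. For $n\ge1$, let $P_n$ be holomorphic on $\hC\setminus K_0$ with $P_n(\infty)=0$. Assume that, for some $B,C>0$,
\begin{equation}\label{E:Pn}
|P_n(z)|\le C\lambda_n^B\,\dist(z,K_0)^{-B}\quad\mbox{when }0<\dist(z,K_0)\le2 .
\end{equation}
Let $\beta_0\in C_0^\infty(\rN)$ and $\chi_0\in C_0^\infty(\rN^d)$ equal $1$ near $0$ and $y_0$, respectively. Using any contour around $K_0$, we put
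\begin{equation}\label{E:series}
\begin{gathered}
E_n(T)=\frac1{2\pi}\oint P_n(z)e^{izT}dz,\qquad e_n(y)=e^{i\lambda_n\eta_0\cdot y},\\
g(t,y)=\beta_0(t)\chi_0(y)\sum_{n\ge1}E_n(\lambda_nt)\,e_n(y).
\end{gathered}
\end{equation}

\begin{lemma}\label{L:series}
The series converges in $\mE'$. All directions in $WF(g)$ lie in the cone generated by $K_0\times\{\eta_0\}$; in particular, $K\subset K_0$.

Let $A$ be a window with $\chi_0=1$ on $\supp\chi$ and $\supp\psi\subset\{|\eta-\eta_0|\le\delta\}$, where $0<\delta\le\frac1{10}$. For each $h$, at most one $n$ is such that $r=h\lambda_n$ satisfies $|r-1|\le2\delta$. With this $n$,
\begin{align}
A_hg(hT,\cdot)&=\beta_0(hT)\,E_n(rT)\,A_he_n+O(h^\infty),\label{E:one}\\
\mL_h(z)&=i^k\,r^{-k-1}P_n^{(k)}(z/r)\,A_he_n+O(h^\infty),\label{E:two}
\end{align}
uniformly for $T\in\rN$ and locally uniformly for $z\in\cN_-$. If there is no such $n$, both left sides are $O(h^\infty)$. The norms $\|A_he_n\|$ are bounded, and they tend to $\|\chi\|>0$ along $h=1/\lambda_n$.
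\end{lemma}

\begin{proof}
For $0<\varepsilon\le1$, take as contour the boundary of
$$\{z:\dist(\operatorname{Re}z,K_0)\le\varepsilon,\ |\im z|\le\varepsilon\}.$$
This set is a finite union of rectangles, and the length of its boundary is bounded independently of $\varepsilon$. On the boundary, $\varepsilon\le\dist(z,K_0)\le2\varepsilon$. The choice $\varepsilon=(1+|T|)^{-1}$ gives $|E_n(T)|\le C\lambda_n^B(1+|T|)^B$ for real $T$.

The Fourier transform of $\beta_0(t)E_n(\lambda_nt)$ is $\frac1{2\pi}\oint P_n(z)\hat\beta_0(\tau-\lambda_nz)\,dz$. We take $\varepsilon=1/\lambda_n$ and use the Paley--Wiener estimate for $\hat\beta_0$. The Fourier transform of the $n$-th term of $g$ is then at most
$$C_N\lambda_n^{2B}\Big(1+\dist\big((\tau,\eta),\lambda_n(K_0\times\{\eta_0\})\big)\Big)^{-N}.$$
The sum of these bounds grows at most polynomially. It decreases rapidly in every closed cone that misses $K_0\times\{\eta_0\}$. This proves the first two assertions.

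The index $n$ is unique because $1.2/0.8<e$. If $|h\lambda_n-1|>2\delta$, the distance from $\lambda_n\eta_0$ to $h^{-1}\supp\psi$ is at least $c\max(\lambda_n,h^{-1})$. Hence $\|A_he_n\|\le C_N\max(\lambda_n,h^{-1})^{-N}$. Summing over these $n$ gives (\ref{E:one}).

By Cauchy's formula, $\int_0^\infty T^ke^{-izT}E_n(T)\,dT=i^kP_n^{(k)}(z)$ for $z\in\cN_-$. The cutoffs in $t$ differ from $1$ only for $T\ge c/h$, so (\ref{E:two}) follows. The last assertion holds because $\psi$ is bounded and equals $1$ near $\eta_0$.
\end{proof}

\begin{prop}\label{P:converse}
Let $S_0$ be superharmonic and bounded below on $\hC\setminus K_0$. Then the $P_n$ can be chosen so that the function $S$ of the distribution (\ref{E:series}) equals $S_0$ on $\rN\setminus K_0$.
\end{prop}

\begin{proof}
If $S_0\equiv+\infty$, take $P_n=0$. Otherwise, choose a countable set $Z\subset\cN_-\cap\{S_0<\infty\}$ such that the points $(z,S_0(z))$, $z\in Z$, are dense in the graph of $S_0$ over $\cN_-\cap\{S_0<\infty\}$.

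\medskip
\noindent{\bf Construction.}
Let $z^*\in Z$ and $n\ge1$. We claim that there is a holomorphic $H$ on $\cN\setminus K_0$ with
\begin{equation}\label{E:H}
H(z^*)=e^{-nS_0(z^*)},\qquad\int|H|^2e^{2nS_0}(1+|z|^2)^{-3}\le C(z^*),
\end{equation}
where $C(z^*)$ does not depend on $n$.

Fix a disc $D\subset\cN_-$ around $z^*$, and $\vartheta\in C_0^\infty(D)$ equal to $1$ near $z^*$. Let $Q$ be given by Theorem~\ref{T:L2}~a) on $D$, with $\varphi=-2nS_0$. Solve $\partial_{\bar z}U=Q\,\partial_{\bar z}\vartheta$ on $\cN\setminus K_0$ by Theorem~\ref{T:L2}~b), with $\varphi=-2nS_0+2\log|z-z^*|$. The solution is holomorphic near $z^*$. It vanishes at $z^*$, because $S_0$ is bounded below and $|z-z^*|^{-2}$ is not locally integrable. Then $H=\vartheta Q-U$ satisfies (\ref{E:H}).

Choose a sequence $z_n\in Z$ in which each point of $Z$ occurs infinitely often and $C(z_n)=O(n^2)$. This is arranged by postponing the first occurrence of each point. Let $H_n$ satisfy (\ref{E:H}) with $z^*=z_n$. By the mean value inequality,
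\begin{equation}\label{E:Hn}
|H_n(z)|\le Cn\,\varepsilon^{-1}(1+|z|)^3\exp\Big(-n\inf_{|z'-z|<\varepsilon}S_0(z')\Big)
\end{equation}
whenever $0<\varepsilon\le\min(1,\dist(z,K_0))$.

Fix $a_0\in K_0$ and let $w(z)=1/(z-a_0)$. Among the functions $w^{l+4}H_n$, $0\le l\le k$, let $P_n$ be one whose $k$-th derivative at $z_n$ has the largest modulus. By (\ref{E:Hn}), $P_n$ vanishes at $\infty$ and satisfies (\ref{E:Pn}) for some $B$. Moreover,
$$\big((w-w(z_n))^kw^4H_n\big)^{(k)}(z_n)=k!\,w'(z_n)^k\,w(z_n)^4\,H_n(z_n).$$
Expanding $(w-w(z_n))^k$, we obtain
\begin{equation}\label{E:low}
|P_n^{(k)}(z_n)|\ge c(z_n)\,e^{-nS_0(z_n)},
\end{equation}
where $c(z_n)>0$ depends only on the point $z_n$.

\medskip
\noindent{\bf Verification.}
By (P.2), it suffices to prove that $S(z_0)=S_0(z_0)$ for each $z_0\in\cN_-$. Near $z_0$, we may compute $S_j$ from $\mL_h$, by (\ref{E:FL}).

Let $s<S_0(z_0)$. By lower semicontinuity, (\ref{E:Hn}) and Cauchy's estimates, $|P_n^{(k)}|\le Cn\lambda_n^{-s}$ on a disc around $z_0$. For large $j$, the number $r$ in (\ref{E:two}) is so close to $1$ that $z/r$ stays in this disc for $z$ near $z_0$. Hence $S_j(z_0)\ge s$, and so $S(z_0)\ge S_0(z_0)$.

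Suppose that $S_0(z_0)<s<S(z_0)$. For large $j$, we then have $\mL_h=O(h^s)$ on a disc $D$ around $z_0$. Taking $h=1/\lambda_n$ in (\ref{E:two}), we get $|P_n^{(k)}|\le Ce^{-ns}$ on $D$ for large $n$. There is $z^*\in Z\cap D$ with $S_0(z^*)<s$, and $z_n=z^*$ for infinitely many $n$. This contradicts (\ref{E:low}).
\end{proof}

\section{Proof of Theorem \ref{T:Main} and its consequences}\label{S:Proof}

We apply Section~\ref{S:Model} with $d=1$, $y=p$ and $y_0=p_0$. Since $t=\Phi-\phi$, the covector $\rho_\tau$ has $\alpha=-\tau$ and $\lambda=\eta_0$. Hence
$$\mC(\rho_\tau)=(x_\tau,\xi_0).$$
Near $t=0$, we can write $\kappa\,1_{[-\Phi,\Phi]}=t_+^k\,b(t)$, where $b$ is smooth and $b(0)\neq0$. Let $\beta_0(t)$ be a cutoff that equals $1$ near $0$ and is supported in an interval where this identity holds and $b\ne0$.

\medskip

\noindent\underline{\bf Parts a), b) and c):}
Let $\tilde g=\beta_0\,b\,g$. By Theorem~\ref{T:FIO}~a), $\tilde g$ satisfies the assumptions of Section~\ref{S:Model}, and its $K$ and $s_*$ are those of $f$. For small $h$, the quantities $N_h(c)$ for $\tilde g$ and for $g$ are comparable, because $b$ depends only on $t$.

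The truncated data coincide with $u=t_+^k\tilde g$ near $t=0$. By Theorem~\ref{T:FIO}~b), $(x_\tau,\xi_0)\in WF(\mT f)$ if and only if $\rho_\tau\in WF(u)$, and
$$s_{\mT f}(\tau)=s_u(\rho_\tau)-m-\tfrac12 .$$
Case (I) is the negation of condition i) in Proposition~\ref{P:model}, and case (II) is condition ii). So a), b) and c) follow from that proposition. The formula for the lower limit follows from $S(\infty)=\sigma_0$ and (P.2).

\medskip

\noindent\underline{\bf Part d):}
Let $g_0$ be the distribution given by Proposition~\ref{P:converse}, with the above cutoff $\beta_0$. By Theorem~\ref{T:FIO}~c), there is $f\in\mE'(\rN^2)$ such that $\mR_\mu f-g_0/b$ is smooth. Then $K\subset K_0$. Near $t=0$, the truncated data equal $t_+^kg_0$ plus $t_+^k$ times a smooth function. The wave front set of the second term lies in $\{\eta=0\}$. Therefore, $s_{\mT f}=S_0+k-m$ on $\rN\setminus K_0$. This completes the proof of Theorem~\ref{T:Main}. \qed

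\begin{proof}[\bf Proof of Proposition \ref{P:width}]
For positive integers $q_n$, let
$$E_n(T)=\sin^{q_n}(T/q_n).$$
This is a sum $\sum_l c_le^{ia_lT}$ with $|a_l|\le1$ and $\sum_l|c_l|=1$. So it has the form (\ref{E:series}) with $K_0=[-1,1]$ and $P_n(z)=\sum_l c_l/[i(z-a_l)]$. By Theorem~\ref{T:FIO}~c), we can choose $f$ whose data equal the series (\ref{E:series}) up to a smooth function. We use (\ref{E:one}), where $n=|\log h|+O(1)$, together with the bound $|E_n(T)|\le(|T|/q_n)^{q_n}$.

For a), take $q_n=n$. On $0\le T\le W(h)$, we have $|E_n(rT)|\le(o(1))^n$, so $N_h[W]=O(h^\infty)$. For $h=e^{-n}$ and $T=n=|\log h|$, however, $E_n(T)=h^{|\log\sin1|}$. Thus $N_h(1)$ is not $O(h^\infty)$ for any small window, and hence for any window. So case (I) holds. Since $E_n^{(l)}(0)=0$ for $n>l$, each $\partial_t^lg(0,\cdot)$ is smooth.

For b), take $q_n=\lfloor\min(\frac12W(e^{-n}),n^2)\rfloor$ for large $n$. Then $q_n/n\to\infty$. On $0\le T\le|\log h|$, we have $|E_n(rT)|\le(2n/q_n)^{q_n}\le e^{-q_n}$ for large $n$. Hence $N_h(1)=O(h^\infty)$, and case (II) holds. On the other hand, $E_n(T)=1$ at $T=\frac\pi2q_n\le W(e^{-n})$. Thus $N_h[W]$ does not tend to zero along $h=e^{-n}$. These values occur at $t=\frac\pi2q_ne^{-n}\to0$. If $K$ were empty, (\ref{E:error}) would hold with $\widetilde G_h=0$, which they contradict.
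\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{C:con}]
The set $K$ is polar, so by Theorem~\ref{T:Main} it suffices to show that
$$\sigma(1)=\delta-\tfrac12,\qquad\mbox{where }\delta=\min_j\Big(\frac1{q_j}-r_j\Big).$$
Case (I) then holds because the order is finite.

Let $v_j=\eta_0\tau_j$. Let $f_j$ be the distribution (\ref{E:con}) for $\tau_j$, with $a_j$ cut off to a small neighborhood of $x_{\tau_j}$ in which $\gamma_j'$ vanishes only at $v_j$. The generating set of $f-\sum f_j$ is empty. By (\ref{E:error}), this difference contributes $O(h^\infty)$ to $N_h(1)$ for small windows. We may therefore assume that $f=\sum f_j$. The only singular point of $g$ on $\{t=0\}$ is then $p=p_0$. So for small $t$, omitting $\chi$ from a window changes $A_hg(t,\cdot)$ by $O(h^\infty)$.

Let $\hat g(t,\lambda)$ be the Fourier transform of $g$ in $p$. Then $\hat g(t,\lambda)=\int e^{-i\lambda x\cdot\theta}\mu f\,dx$, where $x\cdot\theta=(p_0+x_1)\cos t-x_2\sin t$. We integrate in $x_1$ and in the frequency variable of (\ref{E:con}), using the usual reduction of the amplitude of a conormal distribution \cite[Lemma 18.2.1]{Ho}. This gives
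$$\hat g(t,\lambda)=e^{-i\lambda p_0\cos t}\sum_j\int e^{-i\lambda\gamma_j(x_2)\cos t+i\lambda x_2\sin t}\,b_j(x_2,t,\lambda)\,dx_2 .$$
Here $b_j$ is a symbol of order $r_j$ that is supported near $x_2=v_j$. It satisfies $|b_j(v_j,0,\lambda)|\ge c|\lambda|^{r_j}$ as $\eta_0\lambda\to+\infty$.

For $\varphi$ supported in a fixed small neighborhood of $v_j$ and $\eta_0\lambda\to+\infty$, the method of stationary phase \cite[Section VIII.1.3]{St} yields
$$\int e^{-i\lambda\gamma_j}\varphi\,dx_2=c_j\,|\lambda|^{-1/q_j}\varphi(v_j)+O\big(|\lambda|^{-2/q_j}\|\varphi\|_{C^N}\big)$$
for some $N$. The constant $c_j$ is nonzero. Indeed, it is a positive multiple of $\int_\rN e^{\pm ix^{q_j}}dx$, whose real part is $2\Gamma(1+\frac1{q_j})\cos\frac\pi{2q_j}$.

Put $t=hT$ and $\lambda=\eta/h$, with $\eta$ near $\eta_0$ and $0\le T\le|\log h|$. We apply the last formula to
$$\varphi=e^{i\lambda\gamma_j(1-\cos t)+i\lambda x_2\sin t}\,b_j,$$
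whose $C^N$ norm is $O(h^{-r_j}|\log h|^N)$. Uniformly in $T$ and $\eta$, we obtain
$$e^{i\lambda p_0\cos t}\,\hat g(hT,\eta/h)=\sum_jc_j\,|\lambda|^{-1/q_j}\,b_j(v_j,0,\lambda)\,e^{i\eta v_jT}+o(h^\delta).$$
The largest coefficient in this sum is comparable to $h^\delta$. The functions $e^{i\eta v_jT}$ are linearly independent in $L^2(0,1)$, uniformly for $\eta$ near $\eta_0$. Hence, for small $h$,
$$|\hat g(hT,\eta/h)|\le Ch^\delta,\qquad\int_0^1|\hat g(hT,\eta/h)|^2\,dT\ge c\,h^{2\delta}.$$
Finally, $\|\psi(hD)g(t,\cdot)\|^2=(2\pi h)^{-1}\int|\psi(\eta)\,\hat g(t,\eta/h)|^2d\eta$. So $N_h(1)$ is comparable to $h^{\delta-\frac12}$ for every small window, which finishes the proof.
\end{proof}

\end{document}
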